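# Stability and equivalence of ensembles for interacting quantum gases in noncommutative spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bose and Fermi gases with a smooth short-range pair potential in two- and three-dimensional noncommutative space, without expanding in the noncommutativity parameter θ. We prove that the interaction is stable if and only if its Hartree energy is nonnegative. In that case the thermodynamic limit exists at every density and temperature, and the canonical and microcanonical ensembles are equivalent. Otherwise the Bose gas and the three-dimensional Fermi gas collapse. Every nonnegative potential in our class is stable for all θ. On the other hand, we give a potential that is superstable in commutative space and for which noncommutativity alone causes collapse.

## 1. Introduction

The passage from statistical mechanics to thermodynamics rests on the existence of the thermodynamic limit and on the equivalence of ensembles. In commutative space these were established by Ruelle, Fisher and Griffiths [1–3]. Noncommutative (NC) coordinates, which arise for example in string theory [4], raise both questions again. The coordinates and their Bopp-shift representation on $L^2(\mathbb R^d)$ are

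$$[\hat x_\mu,\hat x_\nu]=i\theta_{\mu\nu},\qquad \hat x_\mu=x_\mu-\tfrac12\theta_{\mu\nu}p_\nu. \tag{1}$$

We set $\hbar=2m=k_B=1$ and take $d=2$ or $3$. In suitable axes the only independent nonzero component is $\theta_{12}=\theta>0$. The subscript $\perp$ denotes the first two components of a vector.

From a first-order calculation, Alavi [5] concluded that equipartition and ensemble equivalence fail in NC space. Results to all orders in θ are known for ideal gases in a disc or cylinder [6–8]. They include a non-extensive entropy when the density grows with the size of the system [7]. Both ensembles have recently been studied for two interacting particles, semiclassically and to first order in θ [9].

To our knowledge, the thermodynamic limit of an interacting NC gas has not been constructed. The commutative proofs do not apply, because Weyl ordering does not preserve inequalities between functions, and states in disjoint NC containers are not orthogonal.

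We consider $N$ spinless bosons or fermions with the usual statistics. Coordinates of different particles commute, and

$$H=\sum_i (p^{(i)})^2+W_N,\qquad W_N=\sum_{i<j}w_{ij},\qquad w_{ij}=\int\tilde v(k)\,e^{ik\cdot(\hat x^{(i)}-\hat x^{(j)})}dk. \tag{2}$$

Throughout, the potential $v(x)=\int\tilde v(k)e^{ik\cdot x}dk$ is real and even, and

$$\sum_{|\alpha|\le4}\int(1+|k|)^4\,|\partial^\alpha\tilde v(k)|\,dk<\infty. \tag{3}$$

This holds whenever $x^\alpha v$ belongs to the Sobolev space $H^6$ for $|\alpha|\le4$. It covers Schwartz potentials and smooth van der Waals tails such as $(1+x^2)^{-3}$.

The container is the NC well of [6,7]. Its one-particle space $\mathcal K_L$ is the range of

$$P_L=\mathbf 1(\hat x_1^2+\hat x_2^2\le L^2)\,\mathbf 1(|x_3|\le L), \tag{4}$$

where the last factor is omitted for $d=2$. The Hamiltonian is defined by restricting the quadratic form (2) to this space. We write $\Omega$ for the unit disc or the corresponding cylinder, and $V=|\Omega|L^d$. The thermodynamic limit is $L\to\infty$, $N/V\to\rho>0$, at fixed θ.

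Section 3 finds the exact condition for stability. Sections 4 and 5 show that this condition implies ensemble equivalence, and that it is also necessary for bosons and for three-dimensional fermions.

## 2. The equipartition and virial theorems

We begin with an elementary remark. If $x,p$ are classical variables, then $H^\theta(x,p)=H(\hat x,p)$, and the map $(x,p)\mapsto\hat q=(\hat x,p)$ has Jacobian one. In either ensemble, $\hat q$ therefore has exactly its commutative distribution. For a smooth confining Hamiltonian, integration by parts gives the canonical identities

$$\Big\langle\hat q_i\frac{\partial H}{\partial\hat q_j}\Big\rangle=\frac{\delta_{ij}}\beta,\qquad -\sum_{i=1}^{dN}\Big\langle\hat x_i\frac{\partial H}{\partial\hat x_i}\Big\rangle=-\frac{dN}\beta .$$

The distribution of the energy does not depend on θ either.

The corrections to equipartition in [5] come from differentiating at fixed $x$ instead of fixed $\hat x$, and from averaging with the undeformed weight. Equations (15) and (16) of [5], which lead to the claimed inequivalence, omit the variation of the normalizing partition function. Any real effect of θ on the ensembles is therefore a quantum effect.

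## 3. The stability theorem in NC space

In commutative space, a bounded continuous potential is stable exactly when $\iint v(x-y)\,d\mu(x)d\mu(y)\ge0$ for every probability measure $\mu$ [1].

In NC space we call $v$ *stable* if, for some $B$ and all $N$, $W_N\ge-BN$ on $L^2(\mathbb R^d)^{\otimes N}$. For a positive trace-class one-particle operator $\gamma$, define

$$\chi_\gamma(k)=\operatorname{Tr}\gamma e^{ik\cdot\hat x},\qquad D(\gamma)=\int\tilde v(k)|\chi_\gamma(k)|^2dk .$$

**Theorem 1.** *The potential is stable if and only if $D(\gamma)\ge0$ for all $\gamma$. In that case one may take*

$$B=15\int|\tilde v(k)|\,(1+\theta k_\perp^2)^2\,dk. \tag{5}$$

The proof conditions on measurement outcomes, an idea used for quantum de Finetti theorems [10]. Here we need a total error of order $N$, uniformly in the spatial extent of the state.

*Proof.* If $\operatorname{Tr}\gamma=1$, the state $\gamma^{\otimes N}$ has interaction energy $\binom N2D(\gamma)$. This proves necessity.

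For sufficiency, we first construct a one-particle measurement of Arthurs–Kelly type [11]. Attach an auxiliary oscillator with $[\xi_1,\xi_2]=-i\theta$, and put $\xi_3=0$. The components of $X=\hat x+\xi$ commute and can be measured together.

Prepare the oscillator in a random squeezed vacuum $\sigma$. Its axis is uniformly distributed, and its squeezing parameter $\lambda\ge1$ has density $\lambda^{-2}$. If $\alpha$ is the angle between $k_\perp$ and the axis, then

$$g_\sigma(k)=\langle e^{ik\cdot\xi}\rangle=\exp\Big[-\frac\theta4k_\perp^2\big(\lambda\sin^2\alpha+\lambda^{-1}\cos^2\alpha\big)\Big].$$

Put $m(k)=\mathbb E\,g_\sigma(k)^2$ and $\kappa=1+\theta k_\perp^2$. The event $\kappa\le\lambda\le2\kappa$, $|\sin\alpha|\le1/\kappa$ has probability at least $1/(\pi\kappa^2)$, and on it $g_\sigma^2\ge e^{-3/2}$. Hence

$$1/m(k)\le15\kappa^2. \tag{6}$$

From the outcome $(\sigma,X)$, form $f=g_\sigma(k)e^{ik\cdot X}/m(k)$. In every one-particle state,

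$$\mathbb Ef=\langle e^{ik\cdot\hat x}\rangle,\qquad \mathbb E|f|^2=1/m(k). \tag{7}$$

Now take any $N$-particle state and measure each particle with its own independent oscillator. By (7),

$$A_N(k):=\sum_{i\ne j}\big\langle e^{ik\cdot(\hat x^{(i)}-\hat x^{(j)})}\big\rangle=\sum_{i\ne j}\mathbb E f_i\bar f_j .$$

Assign each particle to group 1 or group 2 by an independent fair coin. Let $F_1,F_2$ be the sums of the $f_i$ over the two groups. Averaging over the coins gives

$$\mathbb E|F_2|^2=\frac{A_N(k)}4+\frac N{2m(k)},\qquad \mathbb E|F_2-F_1|^2=\frac N{m(k)}. \tag{8}$$

Let $\mathcal G$ consist of the coins and the outcomes in group 1. Given $\mathcal G$, group 2 has a conditional quantum state before it is measured. Let $\gamma_{\mathcal G}\ge0$ be the sum of its one-particle marginals. This operator does not depend on $k$, and (7) gives $\mathbb E[F_2|\mathcal G]=\chi_{\gamma_{\mathcal G}}(k)$.

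Conditional expectation is an orthogonal projection, and $F_1$ is $\mathcal G$-measurable. Therefore

$$0\le\mathbb E|F_2|^2-\mathbb E|\chi_{\gamma_{\mathcal G}}(k)|^2\le\mathbb E|F_2-F_1|^2 .$$

Together with (8), this yields

$$\Big|A_N(k)-4\,\mathbb E|\chi_{\gamma_{\mathcal G}}(k)|^2\Big|\le\frac{2N}{m(k)}. \tag{9}$$

Integrating against $\tilde v/2$ and using (6), we obtain $\langle W_N\rangle\ge2\,\mathbb ED(\gamma_{\mathcal G})-BN\ge-BN$. ∎

We apply the criterion in four cases.

**Case 1: $\tilde v\ge0$.** Clearly $D\ge0$, so $v$ is stable for every θ.

**Case 2: $v\ge0$.** The kernel $\operatorname{Tr}\gamma e^{ik\cdot\hat x}e^{-ik'\cdot\hat x}$ is positive semidefinite, and so is its complex conjugate. Their product is $|\chi_\gamma(k-k')|^2$. By the Schur and Bochner theorems, $|\chi_\gamma|^2$ is the Fourier transform of a finite positive measure $c_\gamma$, a known fact of quantum harmonic analysis [12]. Thus

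$$D(\gamma)=\int v\,dc_\gamma. \tag{10}$$

So $v$ is stable for every θ, although $w_{12}$ need not be a positive operator. Sums of potentials from Cases 1 and 2 are also stable.

**Case 3: superstable potentials and small θ.** Suppose that in commutative space

$$\sum_{i<j}v(x_i-x_j)\ge a\sum_\square n_\square^2-bN,\qquad a>0,$$

where $n_\square$ are the occupation numbers of unit cubes. We show that $v$ is stable for all sufficiently small θ.

Let $g=(1+x^2)^{-2}$. Since $\sum_{i,j}g(x_i-x_j)\le C\sum n_\square^2$, the potential $v-\eta g$ is stable in commutative space for some $\eta>0$.

Take a normalized $\gamma$, and let $\mu$ be the law of $X$ when $\lambda=1$. The difference of two independent samples from $\mu$ has law $c_\gamma*G_\theta$, where $G_\theta$ is the planar Gaussian of variance θ per component. The commutative criterion gives

$$\int\big[(v-\eta g)*G_\theta\big]\,dc_\gamma\ge0 .$$

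By (3), $|\nabla^2v|\le Cg$. For $\theta\le1$ we therefore have $|v-v*G_\theta|\le C'\theta g$ and $g*G_\theta\ge cg$, with $c>0$. Hence $v\ge(v-\eta g)*G_\theta$ for small θ, and (10) gives $D\ge0$.

**Case 4: instability caused by noncommutativity.** Let $G(x)=e^{-x^2/2}$, let $e_1$ be the first unit vector, and put

$$v(x)=\frac1{20}G(x)+v_0(x),\qquad v_0(x)=\sum_{j=-2}^2(-1)^jG(x-4je_1). \tag{11}$$

We show that *$v$ is superstable in commutative space and unstable for all sufficiently large θ*. The alternating sequence comes from Baumgartner's example of a stable potential that is not a sum of the types in Cases 1 and 2 [13]. The mechanism parallels the known gap between completely positive and completely positive semidefinite matrices [14].

For a nonnegative sequence $n$, put $(\Lambda n)_i=\sum_{j=-2}^2(-1)^jn_{i+j}$. We claim that $\sum_in_i(\Lambda n)_i\ge0$. Suppose instead that this form has a negative minimum on the probability vectors supported in some finite interval. At a minimizer, $(\Lambda n)_i$ equals that minimum at every occupied site. But

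$$(\Lambda n)_i+(\Lambda n)_{i+1}=n_{i-2}+n_{i+3}\ge0,$$

so no two adjacent sites are occupied. The form then has no negative term, which is a contradiction.

Write $G=G_1*G_1$ with $G_1$ a positive Gaussian, and set $\varrho(y)=\sum_iG_1(y-x_i)$. Then

$$\sum_{i,j}v_0(x_i-x_j)=\int\varrho(y)\sum_{j=-2}^2(-1)^j\varrho(y+4je_1)\,dy\ge0,$$

by the claim applied to the sequences $(\varrho(y+4ie_1))_{i\in\mathbb Z}$. So $v_0$ is stable in commutative space, and the term $G/20$ makes $v$ superstable.

Next let $d=2$. Take a state $\phi_0$ with characteristic function $g_0(k)=e^{-\theta k^2/4}$, and normalize $\cos(q\hat x_1/2)\phi_0$, where $q>0$. The Weyl relations give

$$\chi(k)=\frac{2\cos(\theta qk_2/2)\,g_0(k)+g_0(k+qe_1)+g_0(k-qe_1)}{2+2g_0(qe_1)} .$$

As $\theta\to\infty$, $(\theta/2\pi)g_0^2$ tends to a delta function. The cross terms in $|\chi|^2$ vanish, and the squared cosine averages to $1/2$ by the Riemann–Lebesgue lemma. Hence

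$$\frac\theta\pi D\longrightarrow\tilde v(0)+\tilde v(qe_1). \tag{12}$$

Up to a positive constant,

$$\tilde v(qe_1)=e^{-q^2/2}\Big(\frac{21}{20}-2\cos4q+2\cos8q\Big).$$

Choose $q\in(0,\pi/8)$ with $\cos4q=1/4$. Then $e^{-q^2/2}>0.92$, and the limit (12) is a positive multiple of $1.05-1.2e^{-q^2/2}<0$.

For $d=3$, multiply the state by a normalized function of $x_3$. This multiplies $D$ by a positive number. Rescaling lengths gives such a potential for any prescribed $\theta>0$.

## 4. The thermodynamic limit in NC space

As in Griffiths' commutative treatment [3], we study the energy as a function of the entropy. Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$ in the container, with multiplicity.

**Theorem 2.** *Let $v$ be stable. For either statistics there is a finite convex function $\varepsilon(\rho,s)$, nondecreasing in $s$, such that*

$$\frac{E_j}V\longrightarrow\varepsilon(\rho,s)\quad\text{whenever}\quad \frac NV\to\rho>0,\quad \frac{\ln j}V\to s\ge0. \tag{13}$$

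The proof adapts the filling arguments of [1,2] to overlapping subspaces.

We call a quantity *negligible* if it is $O(L^{-\nu})$ for every $\nu$. We write $\mathcal S$ for Schwartz space, $\tau_a=e^{-ia\cdot p}$ for translations, and $h_K(\omega)=\max_{x\in K}\omega\cdot x$ for unit vectors $\omega$.

**The container.** The operators $\hat y_\mu=x_\mu+\frac12\theta_{\mu\nu}p_\nu$ commute with $\hat x$, and $\theta^2p_\perp^2=(\hat y_\perp-\hat x_\perp)^2$. The operators $A=\hat x_\perp^2$ and $A'=\hat y_\perp^2$ are independent harmonic oscillators with level spacing $2\theta$. Their joint eigenvectors $|n\rangle\otimes|m\rangle$ are Schwartz functions and form a basis of $L^2(\mathbb R^2)$. Let $T_L$ be the one-particle kinetic operator, with form domain $\mathcal K_L\cap H^1$.

**Lemma 1.**

*(a) $\operatorname{Tr}e^{-\beta T_L}\le C_\beta V$, and the ideal $N$-particle partition function is at most $2^Ne^{C_\beta V}$.*

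*(b) $\|\mathbf 1(\omega\cdot\hat x>Lh_\Omega(\omega)+R)P_L\|\le C_\nu R^{-\nu}$ for $L\ge\nu\ge1$ and $R\ge1$.*

*(c) If $\phi\in\mathcal S$ and $K\subset\operatorname{int}\Omega$ is compact, the $H^1$ distance from $\tau_a\phi$ to $\mathcal K_L\cap H^1$ is negligible, uniformly for $a\in LK$.*

*(d) $\mathcal K_L\cap\mathcal S$ is dense in $\mathcal K_L\cap H^1$.*

*Proof.* (a) The projection $P_\perp=\mathbf 1(A\le L^2)$ contains $M=O(L^2)$ oscillator levels. It is the Weyl operator $g(\hat x_\perp)$ of a function with $\int|g|^2=2\pi\theta M$. Its momentum-space kernel differs from that of $g(x_\perp)$ only by a phase, so

$$\operatorname{Tr}P_\perp e^{-\beta p_\perp^2}P_\perp=\frac{2\pi\theta M}{4\pi\beta}.$$

A third direction contributes the factor $2L/\sqrt{4\pi\beta}$. By Jensen's inequality, every orthonormal family in the form domain satisfies

$$\sum_ie^{-\beta\|p\psi_i\|^2}\le\operatorname{Tr}P_Le^{-\beta p^2}P_L\le C_\beta V.$$

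Thus $T_L$ has discrete spectrum $(t_i)$ and obeys the trace bound. For either statistics, the ideal partition function is at most $2^N\prod_i(1-\frac12e^{-\beta t_i})^{-1}\le2^Ne^{C_\beta V}$.

(b) Since $|x_3|\le L$ on $\mathcal K_L$, it suffices to treat planar $\omega$. The operator $Y=\omega\cdot\hat x$ satisfies $Y^2\le A$ and raises $A$ by at most $2\theta$. So $\|Y^rP_L\|\le(L^2+2\theta r)^{r/2}$. With $r=\lceil L\rceil$, the norm in (b) is at most

$$e^{4\theta}(1+R/L)^{-L}\le e^{4\theta}(1+R/\nu)^{-\nu}.$$

(c) We have

$$\|(A-a_\perp^2)^\nu\tau_a\phi\|=\|(A+2a_\perp\cdot\hat x_\perp)^\nu\phi\|=O(L^\nu).$$

On the range of $1-P_\perp$, $A-a_\perp^2\ge cL^2$. So $\psi=(1-P_\perp)\tau_a\phi$ has negligible norm. Also $\|p^2\psi\|\le C\|(A+A'+p_3^2)\tau_a\phi\|=O(L^2)$, and therefore $\|p\psi\|^2\le\|\psi\|\|p^2\psi\|$ is negligible. A smooth cutoff in $x_3/L$ adds a negligible error.

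(d) The operator $\hat x_\perp$ is bounded on $\mathcal K_L$. The $H^1$ norm there is thus equivalent to the form norm of $A'+p_3^2$. Finite combinations of oscillator states, with coefficients in $C_c^\infty(-L,L)$ when $d=3$, are dense in that norm. ∎

Since $W_N$ is bounded, $H$ has discrete spectrum. For stable $v$, part (a) also gives

$$Z(\beta)=\operatorname{Tr}e^{-\beta H}\le e^{C'_\beta V}\qquad\text{for every }\beta>0. \tag{14}$$

**Separated subspaces.** Let $K$ be compact and convex. A family of finite-dimensional spaces $\mathcal V_L\subset\mathcal S$ is *confined to $K$* if there is an exponent $c$ such that, for each $\nu$ and all large $L$,

$$\|p\psi\|\le L^c,\qquad \|\mathbf 1(\omega\cdot\hat x>Lh_K(\omega)+R)\psi\|\le C_\nu L^cR^{-\nu} \tag{15}$$

for all normalized $\psi\in\mathcal V_L$, all $\omega$ and all $R\ge1$.

Write $w=w_{12}$ and $\hat r=\hat x^{(1)}-\hat x^{(2)}$. By the Weyl relations, multiplying $e^{ik\cdot\hat r}$ on the right by $\omega\cdot\hat r$ amounts to applying $-i\omega\cdot\nabla_k$ plus a linear function of $k$. Four integrations by parts and (3) give $\|w(\omega\cdot\hat r)^4\|\le C$. Hence

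$$\|w\,\mathbf 1(|\omega\cdot\hat r|\ge R)\|\le CR^{-4}. \tag{16}$$

Suppose that $\mathcal V,\mathcal V'$ are confined to sets at distance $\Delta\ge\Delta_0>0$. Choose $\omega$ along a shortest segment between the sets. By (15), up to errors $C_\nu(\Delta L)^{-\nu}$, the two spaces lie in spectral subspaces of $\omega\cdot\hat x$ separated by a gap $\Delta L/3$. Their orthogonal projections therefore satisfy

$$\|P_{\mathcal V}P_{\mathcal V'}\|\le C_\nu(\Delta L)^{-\nu},\qquad \|w(P_{\mathcal V}\otimes P_{\mathcal V'})\|\le C(\Delta L)^{-4}. \tag{17}$$

The constants are uniform under translations of either space that keep $\Delta\ge\Delta_0$.

**Blocks.** A *block* is an $n$-particle Bose or Fermi density matrix $\Gamma$ over a finite-dimensional space $\mathcal V\subset\mathcal S$. Its data are

$$n,\qquad S=-\ln\|\Gamma\|,\qquad E=\operatorname{Tr}H\Gamma,$$

where $H$ is given by (2) in the whole space.

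For the symmetrized or antisymmetrized product of blocks over orthogonal spaces, $n$ and $S$ add. The energies add, with one extra term for each pair of blocks:

$$I=\operatorname{Tr}\big[(1\pm\mathrm{Ex})\,w\,(\gamma\otimes\gamma')\big],\qquad |I|\le2nn'\|w(P_{\mathcal V}\otimes P_{\mathcal V'})\|. \tag{18}$$

Here $\gamma,\gamma'$ are the one-body matrices, with traces $n,n'$, and $\mathrm{Ex}$ exchanges two particles.

Call an isometry $U:\mathcal V_L\to L^2$ *harmless* if $U-1$ has negligible norm as a map from $(\mathcal V_L,\|\cdot\|_2)$ to $H^1$. Applying it to every particle of a confined block with $n=O(L^d)$ preserves $n$ and $S$. It changes $E$ negligibly, by (15) and the boundedness of $w$.

**Crystals.** A *crystal* is a block together with a period $\ell$ such that the spaces $\tau_{\ell z}\mathcal V$, $z\in\mathbb Z^d$, are mutually orthogonal. The terms (18) between the block and its translates satisfy $I_z=O(|z|^{-4})$, by (16) and the rapid decay of Schwartz functions. Define the densities of the crystal by

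$$(\rho,s,u)=\ell^{-d}\Big(n,\ S,\ E+\frac12\sum_{z\ne0}I_z\Big).$$

A *piece* of a fixed crystal in a cube $Q$ is the product of its translates over a set of sites $\ell z\in LQ$. Its space has an orthonormal basis of $O(L^d)$ translates of fixed Schwartz functions, so it is confined to $Q$. If all sites are used, its data are $|Q|L^d(\rho,s,u)+o(L^d)$. In particular, stability implies $u\ge-B\rho$.

Let $\mathcal C$ be the closed convex hull of the points $(\rho,s',u')$ with $s'\le s$ and $u'\ge u$, taken over all crystals. Define

$$\varepsilon(\rho,s)=\min\{u:(\rho,s,u)\in\mathcal C\},\qquad \rho>0,\ s\in\mathbb R. \tag{19}$$

This function is convex, nondecreasing in $s$, and at least $-B\rho$. It is also finite. To see this, put one particle in each cell of volume $1/\rho$, maximally mixed over a sufficiently large space of smooth functions supported in the cell. Being finite and convex, $\varepsilon$ is continuous.

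The next lemma uses Löwdin's symmetric orthogonalization [15].

**Lemma 2.** *Consider families of blocks with $n=O(L^d)$.*

*(a) Finitely many blocks confined to disjoint compact convex sets can be merged into a block over the sum of their spaces. Its $n$ and $S$ are the sums of the original ones, and its energy is the sum of their energies plus $o(L^d)$. It is confined to any compact convex set containing the original sets.*

*(b) Let $\delta>0$. For large $L$, a block confined to a cube of side $q$ yields a crystal of period $\ell=(1+\delta)qL$ with densities $\ell^{-d}(n,S,E+o(L^d))$.*

*Proof.* (a) Let $J:\bigoplus_i\mathcal V_i\to L^2$ be the sum map. By (17), $J^*J-1$ is negligible. The isometry $J(J^*J)^{-1/2}$ is therefore harmless on each $\mathcal V_i$ and makes their images orthogonal. Take the product of the transported blocks. By (17) and (18), the extra energy is $O(L^{2d-4})$, which is $o(L^d)$ because $d\le3$. Each unit vector in the sum can be written as $\sum_i\psi_i$ with $\psi_i\in\mathcal V_i$ and $\|\psi_i\|\le2$. This proves confinement.

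(b) Let $J_z$ be the restriction of $\tau_{\ell z}$ to $\mathcal V$, and put $G_z=J_0^*J_z$. By (17), $\sum_{z\ne0}\|G_z\|$ is negligible. The matrix $G(\zeta)=\sum_zG_ze^{iz\cdot\zeta}$ is Hermitian and close to the identity. Write

$$G(\zeta)^{-1/2}=\sum_zC_ze^{iz\cdot\zeta},\qquad U=\sum_yJ_yC_{-y}.$$

The binomial series shows that $\sum_z\|C_z-\delta_{z0}\|$ is negligible. For fixed $L$, $G$ is smooth, so $C_z$ decays rapidly and $U\mathcal V\subset\mathcal S$. Moreover,

$$U^*\tau_{\ell z}U=(C*G*C)_z=\delta_{z0}.$$

So $U$ is a harmless isometry, and the transported block is a crystal.

Put $b_z=\|w(J_0\otimes J_z)\|$. Then $b_0\le\|w\|$, and $\sum_{z\ne0}b_z=O(L^{-4})$ by (17). Hence

$$\sum_{z\ne0}\|w(U\otimes\tau_{\ell z}U)\|\le\sum_{z\ne0}\sum_{y,y'}\|C_{-y}\|\,\|C_{-y'}\|\,b_{z+y'-y}=O(L^{-4}),$$

since the terms with $(y,y')\ne(0,0)$ have negligible sum. By (18), $\sum_{z\ne0}|I_z|=O(L^{2d-4})=o(L^d)$. ∎

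**Lemma 3.** *Let $\mathcal O$ be a nonempty bounded open set. Let $\rho,\delta>0$, $s\in\mathbb R$, and let $N_L=\rho|\mathcal O|L^d+o(L^d)$ be integers. There are pieces of fixed crystals, in finitely many disjoint closed cubes in $\mathcal O$, whose data satisfy, for large $L$,*

$$\sum n=N_L,\qquad \sum S\ge(s-\delta)|\mathcal O|L^d,\qquad \sum E\le(\varepsilon(\rho,s)+\delta)|\mathcal O|L^d .$$

*Proof.* Reserve a closed cube $Q_0\subset\mathcal O$ of small volume $\eta$. Put

$$\mathcal O'=\mathcal O\setminus Q_0,\qquad \rho'=\frac{\rho|\mathcal O|-\eta/2}{|\mathcal O'|}.$$

Approximate $(\rho',s,\varepsilon(\rho',s))$ by a finite convex combination, with weights $t_i$, of the points that generate $\mathcal C$. Give the $i$th crystal finitely many closed cubes in $\mathcal O'$, all disjoint, of total volume close to $t_i|\mathcal O'|$, and fill them.

Both approximation errors can be made much smaller than $\eta$. The number of missing particles then lies between $\eta L^d/4$ and $3\eta L^d/4$. Place them in $LQ_0$, on sites of a fixed crystal with period 1 and one particle per cell. This piece has $S\ge0$ and $E\le C\eta L^d$, with $C$ independent of $\eta$. Since $\varepsilon$ is continuous, a sufficiently small $\eta$ gives the result. ∎

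*Proof of Theorem 2.*

**Upper bound.** Apply Lemma 3 to $\operatorname{int}\Omega$, with $N_L=N$ and with $s+2\delta$ in place of $s$. Merge the pieces by Lemma 2(a).

The resulting space has a basis of $O(L^d)$ translates of fixed Schwartz functions, orthonormal up to negligible errors. Lemma 1(c) gives a linear map $F$ from this space into $\mathcal K_L\cap H^1$, with $F-1$ negligible in $H^1$. Then $F(F^*F)^{-1/2}$ is harmless. We obtain a state in the container with

$$\|\Gamma\|\le e^{-(s+\delta)V},\qquad \operatorname{Tr}H\Gamma\le\big(\varepsilon(\rho,s+2\delta)+\delta+o(1)\big)V .$$

Its weight on the first $j$ levels is at most $j\|\Gamma\|=o(1)$. Since $H+BN\ge0$,

$$(1-o(1))(E_j+BN)\le\operatorname{Tr}(H+BN)\Gamma .$$

Letting $L\to\infty$ and then $\delta\to0$ gives $\limsup E_j/V\le\varepsilon(\rho,s)$.

**Lower bound.** Let $\Pi$ project onto the states in which every particle has $T_L\le L^{13}$. It commutes with the kinetic energy. With $b=\|W_N\|=O(L^6)$, the Schwarz inequality gives

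$$H\ge\Pi(H-1)\Pi+(L^{13}-b-b^2)(1-\Pi).$$

The upper bound shows that $E_j=O(L^d)$. By the min–max principle, the compression of $H$ to $\operatorname{Ran}\Pi$ has at least $j$ eigenvalues not exceeding $E_j+1$.

Take the uniform mixture of its first $j$ eigenvectors, and approximate its one-particle space using Lemma 1(d). This gives a block over a subspace of $\mathcal K_L\cap\mathcal S$ with

$$n=N,\qquad S=\ln j,\qquad E\le E_j+2.$$

By the kinetic cutoff and Lemma 1(b), the block is confined to $\Omega$.

Pass to a subsequence on which $E_j/V$ tends to its lower limit $u_*$. Choose a closed cube $Q$ containing $\Omega$ in its interior, and put $t=|\Omega|/|Q|$. Fill $\operatorname{int}Q\setminus\Omega$ by Lemma 3, with the same $\rho$ and $s$. Merge these pieces with our block by Lemma 2(a), and apply Lemma 2(b).

The densities of the resulting crystals belong to $\mathcal C$. Since $\mathcal C$ is closed, letting $L\to\infty$ gives

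$$(1+\delta)^{-d}\big(\rho,\ s-\delta,\ tu_*+(1-t)\varepsilon(\rho,s)+\delta\big)\in\mathcal C .$$

Now let $\delta\to0$. By (19), $\varepsilon(\rho,s)\le tu_*+(1-t)\varepsilon(\rho,s)$. Hence $u_*\ge\varepsilon(\rho,s)$. ∎

The container entered only through Lemma 1. That lemma also holds for the two-sided wall of [8], which adds the factor $\mathbf 1(A'\le L^2)$ to (4). Parts (a) and (b) pass to subspaces, the proof of (c) applies to both oscillators, and (d) is unchanged. Both walls therefore give the same limit.

## 5. Energy fluctuations and the equivalence of ensembles

In commutative space, equivalence means that the microcanonical entropy is concave and is the Legendre transform of the canonical potential. We now prove this in NC space.

Fix $\rho$ and put $u_0=\varepsilon(\rho,0)$. For any fixed $\delta>0$, let $\Sigma(u)$ be the number of levels with $u-\delta<E_j/V\le u$. The microcanonical state is their uniform mixture.

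**Theorem 3.** *Let $\theta>0$, and suppose that $D(\gamma)\ge0$ for all $\gamma$. For bosons and fermions, in $d=2,3$ and at every density, the following hold.*

*(a) The limits*

$$s_{\rm mc}(u)=\lim\frac{\ln\Sigma(u)}V\quad(u>u_0),\qquad \varphi(\beta)=\lim\frac{\ln Z(\beta)}V\quad(\beta>0)$$

*exist and are finite. The entropy $s_{\rm mc}$ is concave, strictly increasing and independent of $\delta$, and*

$$\varphi(\beta)=\sup_{u>u_0}\,[s_{\rm mc}(u)-\beta u],\qquad s_{\rm mc}(u)=\min_{\beta>0}\,[\varphi(\beta)+\beta u]. \tag{20}$$

*(b) If $\beta$ attains this minimum, the relative entropy of the microcanonical state with respect to the canonical state is $o(N)$.*

*(c) For all but countably many $\beta$, $H/V$ concentrates at $-\varphi'(\beta)$, with deviation probabilities exponentially small in $V$, and $\langle(\Delta H)^2\rangle_\beta^{1/2}/N\to0$. Moreover, for all $0<\beta_1<\beta_2$,*

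$$\int_{\beta_1}^{\beta_2}\langle(\Delta H)^2\rangle_\beta\,d\beta=O(N). \tag{21}$$

*Proof.* (a) Theorems 1 and 2 apply. From $je^{-\beta E_j}\le Z(\beta)$ and (14), we get $s-\beta\varepsilon(\rho,s)\le C'_\beta$ for every $\beta>0$. Thus $\varepsilon$ grows faster than linearly in $s$. For $u\ge u_0$, define

$$s_{\rm mc}(u)=\max\{s\ge0:\varepsilon(\rho,s)\le u\}.$$

This function is concave, nondecreasing and unbounded, so it is strictly increasing.

Let $u>u_0$. Convexity gives $\varepsilon(\rho,s)<u$ for $0\le s<s_{\rm mc}(u)$, while $\varepsilon(\rho,s)>u$ for $s>s_{\rm mc}(u)$. By (13), the number of levels up to $uV$ is $e^{Vs_{\rm mc}(u)+o(V)}$. By strict monotonicity, all but an exponentially small fraction of them lie in the shell.

The bound $Z\ge je^{-\beta E_j}$ gives

$$\liminf V^{-1}\ln Z\ge\max_{s\ge0}\,[s-\beta\varepsilon(\rho,s)].$$

For the reverse bound, group the levels with $j\le j_*=\lceil e^{s_*V}\rceil$ into finitely many intervals of length $\eta$ in $V^{-1}\ln j$. Apply (13) to the first level of each group. The remaining levels contribute at most $e^{-\beta E_{j_*}/2}Z(\beta/2)$, whose exponential rate tends to $-\infty$ as $s_*\to\infty$. Letting $\eta\to0$ gives $\varphi(\beta)=\max_{s\ge0}[s-\beta\varepsilon(\rho,s)]$, which is the first formula in (20).

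For the second formula, choose for $\beta$ the slope of a supporting line of $s_{\rm mc}$ at $u$. This slope is positive.

(b) The relative entropy is nonnegative and at most $-\ln\Sigma(u)+\beta uV+\ln Z(\beta)$, which is $o(V)$ by (a).

(c) The convex function $\varphi$ is differentiable outside a countable set. At a point of differentiability, put $u=-\varphi'(\beta)$. Given $\eta>0$, a sufficiently small $t>0$ gives, for large $L$,

$$\langle e^{\pm t(H-uV)}\rangle_\beta=e^{\mp tuV}\frac{Z(\beta\mp t)}{Z(\beta)}\le e^{t\eta V}.$$

Hence $\operatorname{Prob}(|H/V-u|>\eta+y)\le2e^{-tyV}$ for all $y\ge0$. This proves the concentration and the vanishing of the relative fluctuation.

Finally, the integral in (21) equals $\langle H\rangle_{\beta_1}-\langle H\rangle_{\beta_2}$. Both terms are $O(V)$, because convergent convex functions have locally bounded derivatives. ∎

The next theorem shows that the hypothesis is sharp.

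**Theorem 4.** *Suppose that $D(\gamma)<0$ for some $\gamma$. For bosons in $d=2,3$ and for fermions in $d=3$, at every density and every $\beta>0$, there is $c>0$ such that, for large $L$,*

$$E_1\le-cN^2,\qquad \langle H\rangle_\beta\le-cN^2 .$$

*The free energy per particle therefore tends to $-\infty$, and no fixed temperature corresponds to a finite energy density.*

*Proof.* Normalize $\gamma$. The function $\chi_\gamma$ depends only on the partial trace of $\gamma$ over the $\hat y$ oscillator, and $D$ is continuous in trace norm. We may thus assume that this partial trace is $\sum_{i=1}^r\lambda_i|\phi_i\rangle\langle\phi_i|$. Here each $\phi_i$ involves finitely many levels of $A$ and, if $d=3$, is smooth and compactly supported in $x_3$. The vectors

$$\psi_m=\sum_{i=1}^r\sqrt{\lambda_i}\,\phi_i\otimes|rm+i\rangle,\qquad m\ge0,$$

are orthonormal and have characteristic function $\chi_\gamma$. They all lie in $\mathcal K_L$ for large $L$.

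For bosons, $\psi_0^{\otimes N}$ has energy $\binom N2D(\gamma)+O(N)$.

For fermions in $d=3$, use Harriman's orbitals [16],

$$\psi_{ml}=e^{2\pi ilF(x_3)}\psi_m,$$

where $F$ is the distribution function of $x_3$ in $\gamma$. They are orthonormal, have the same $\chi_\gamma$, and have kinetic energy at most $C(1+m+l^2)$. Form a Slater determinant from $N$ of them with $0\le m\le N^{2/3}$ and $0\le l\le N^{1/3}$. Its exchange energy is at most $\frac12N\|\tilde v\|_1$ in modulus, so its energy is $\frac12N^2D(\gamma)+O(N^{5/3})$.

In both cases $E_1\le-c_0N^2$, and so $\ln Z(\beta)\ge\beta c_0N^2$. Lemma 1(a) gives $\ln Z(t)\le t\|w\|N^2+O(N)$ for fixed $t>0$. By convexity of $\ln Z$, for $t<\beta$,

$$(\beta-t)\langle H\rangle_\beta\le\ln Z(t)-\ln Z(\beta)\le(t\|w\|-\beta c_0)N^2+O(N).$$

A sufficiently small $t$ completes the proof. ∎

## 6. Conclusions

For potentials satisfying (3), and without any expansion in θ, the results are as follows.

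- The interaction is stable in NC space exactly when $D(\gamma)\ge0$ for all one-particle states. Equation (5) gives an explicit stability constant.
- Under this condition, interacting Bose and Fermi gases have a thermodynamic limit with equivalent canonical and microcanonical ensembles. This covers nonnegative and positive-definite potentials for every θ, and superstable potentials for small θ. The general inequivalence asserted in [5] therefore does not hold.
- For bosons and for three-dimensional fermions, the condition is also necessary. The potential (11) shows that noncommutativity alone can violate it and destroy the thermodynamic limit.

We have not treated singular potentials, such as hard cores or the Coulomb potential, or two-dimensional fermions with an unstable potential.
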